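\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}[1]{\left\langle #1 \right\rangle}
\newcommand{\Op}[1]{\mathcal{O}(p^{#1})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\allowdisplaybreaks

\title{The Axion--Nucleon Coupling at Two-Loop Order\\ and the Axion--Hyperon Couplings at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I calculate the on-shell coupling of the QCD axion to nucleons through $\Op5$ in SU(2) chiral perturbation theory, two orders beyond the last complete result. All two-loop graphs are absorbed in the axial charges of isospin-symmetric QCD. The remaining terms are given in closed form, and the one of $\Op4$ has no free parameter. In SU(3), I supply a missing $\Op3$ contribution from axion--meson mixing and replace the counterterms of the axial currents by hyperon decay data, lattice charges, and two small sea-quark polarizations. This gives one-loop couplings of the whole octet to the KSVZ and DFSZ axion, with estimated uncertainties of about $0.04$.
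\end{abstract}

\section{From the strong CP problem to the baryon couplings of the axion}

The $\theta$-term of Quantum Chromodynamics (QCD) violates CP, but no electric dipole moment of the neutron has been seen. Peccei and Quinn explained this by a spontaneously broken chiral symmetry \cite{PQ}, whose pseudo-Nambu--Goldstone boson is the axion \cite{WW}. Its standard realizations are the Kim--Shifman--Vainshtein--Zakharov (KSVZ) model \cite{KSVZ} and the Dine--Fischler--Srednicki--Zhitnitsky (DFSZ) model \cite{DFSZ}. Some of the strongest limits on its decay constant $f_a$ come from the cooling of supernovae and neutron stars. They rest on the coupling to nucleons and, where strange matter is present, to hyperons \cite{Cavan}.

The leading order nucleon coupling has long been known \cite{LO}, and Ref.~\cite{GHPV} expressed it through physical axial charges. Vonk, Guo, and Mei{\ss}ner reached $\Op3$ in SU(2) and SU(3) heavy baryon chiral perturbation theory (HBCHPT) \cite{VGM2,VGM3}. The review \cite{Vonk} identifies the many unknown low-energy constants (LECs) as the obstacle to better numbers. Springmann et al.\ \cite{SSSW} added the axion--pion mixing induced by $\ell_7$ and the part of the $\Op4$ terms that is enhanced by the $\Delta(1232)$. Recent applications combine this mixing with the physical charges \cite{Arcangeli}, or use the U(3) theory at leading order \cite{Alda}.

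Here I go beyond these results in two ways. In SU(2), I obtain the complete on-shell coupling through $\Op5$, Eqs.~\eqref{eq:main}--\eqref{eq:rN}. In SU(3), I add the mixing term \eqref{eq:r3}, which is absent from Ref.~\cite{VGM3}, and eliminate the counterterms of the axial currents, Eq.~\eqref{eq:sol}. Three small quantities then remain that have to be estimated.

Several ingredients are not new. The use of physical charges as input follows Ref.~\cite{GHPV}. Isospin breaking in the charged axial current was studied in Ref.~\cite{Kaiser}, and higher-order axion--meson mixing in Ref.~\cite{Gao}. The first-order SU(3) breaking of axial charges and their one-loop graphs were worked out in Refs.~\cite{JM,Dai,SW,Ledwig}. Savage and Walden \cite{SW} treated the flavor-diagonal hyperon charges, but set the counterterms to zero.

\section{QCD with an axion source}

Once the gluonic coupling is rotated into the light quark masses, the terms linear in the axion field $a$ are
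\begin{equation}
\mathcal{L}_{aq}=\frac{\partial_\mu a}{2f_a}\sum_q (X_q-Q_q)\,\bar q\gamma^\mu\gamma_5 q-\frac{m_*a}{f_a}\sum_{q\ \text{light}}\bar q\, i\gamma_5 q,
\qquad \frac1{m_*}=\sum_{q\ \text{light}}\frac1{m_q}.
\end{equation}
The light flavors are $u,d$ in SU(2) and $u,d,s$ in SU(3). They have $Q_q=m_*/m_q$, and the others have $Q_q=0$. The KSVZ model has $X_q=0$, and the DFSZ model has $X_{u,c,t}=\frac13\sin^2\beta$ and $X_{d,s,b}=\frac13\cos^2\beta$. The $X_q$ must be taken at the scale of the axial charges, see Ref.~\cite{GHPV} for their running. I write $z=m_u/m_d$, $w=m_u/m_s$, and $\hat m=(m_u+m_d)/2$.

The coupling $g_{aAB}$ of on-shell baryons is defined by the vertex $g_{aAB}\,\partial_\mu a\,\bar B_A\gamma^\mu\gamma_5B_B/(2f_a)$. Let $\Delta q_{AB}$ be the axial form factor of flavor $q$, and $g_{P,AB}$ the form factor of $\sum_{\text{light}}\bar q\,i\gamma_5q$, both at $q^2=0$. The Dirac equation gives
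\begin{equation}\label{eq:exact}
g_{aAB}=\sum_q(X_q-Q_q)\,\Delta q_{AB}+r_{AB},\qquad r_{AB}=\frac{2m_*\,g_{P,AB}}{m_A+m_B}.
\end{equation}
This is a form of the anomalous Ward identity familiar from the proton spin problem \cite{ChengLi}. It is exact in QCD up to corrections of relative size $m_a^2/M_\pi^2$. The dependence on the axion energy $q_0$ found in Refs.~\cite{VGM2,SSSW} refers to an off-shell nucleon, and Eq.~\eqref{eq:exact} corresponds to its limit $q_0\to0$. Electromagnetic corrections are not considered.

\section{Higher orders in heavy baryon chiral perturbation theory}

\subsection{Building blocks and power counting}

The mesons are collected in $U=u^2$. I use $U=U_0+i\vec\tau\cdot\vec U$ with $\vec U=\vec\pi/F_p$ in SU(2), and $U=\exp(i\Phi/F_p)$ with $\Phi=\lambda_a\Phi_a$ in SU(3). Here $F_p$ is the decay constant in the respective chiral limit. With a traceless axial field $a_\mu$, the building blocks are
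\begin{align}
\begin{split}
u_\mu&=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger)+u^\dagger a_\mu u+ua_\mu u^\dagger,\qquad \chi_\pm=u^\dagger\chi u^\dagger\pm u\chi^\dagger u,\\
\mathcal{D}_\mu&=\partial_\mu+\tfrac12(u^\dagger\partial_\mu u+u\partial_\mu u^\dagger)-\tfrac i2(u^\dagger a_\mu u-ua_\mu u^\dagger).
\end{split}
\end{align}
Singlet axial fields are denoted by $u_{\mu,i}$, flavor traces by $\tr{\dots}$, and the traceless part of $\chi_+$ by $\tilde\chi_+$. The quark masses and the pseudoscalar source enter through\footnote{This is the convention $\chi=2B_0(s+ip)$ of Ref.~\cite{GL2}. Ref.~\cite{Vonk} uses the complex conjugate, which reverses the sign of the term with $d_{18}+2d_{19}$.}
\begin{equation}
\chi=2B_0\mathcal{M}-i\phi,\qquad \phi=\chi_*\,a/f_a,\qquad \chi_*=2B_0m_* .
\end{equation}
Let $n_V$ be the amount by which the chiral dimension of a vertex exceeds that of the corresponding leading Lagrangian. A graph with $l$ loops contributes at order $p^{1+2l+\sum n_V}$. Loops are expressed by
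\begin{equation}
I(x)=\frac{x}{16\pi^2}\ln\frac{x}{\lambda^2},\qquad I_P=I(M_P^2),\qquad L=\frac{I_\pi}{F_\pi^2},
\end{equation}
where $\lambda$ is the renormalization scale. The sign $\simeq$ means equality up to polynomials in the quark masses, which the counterterms absorb.

\subsection{General form of the one-loop graphs}

I use relativistic vertices and expand in the inverse nucleon mass $1/m$ under the integral. This reproduces HBCHPT \cite{BL}. The relevant terms of dimension one and two are \cite{FMS,SSSW}
\begin{equation}
\bar\Psi\Big\{i\slashed{\mathcal{D}}-m+\frac g2\slashed u\gamma_5+\frac{g_0^i}2\slashed u_i\gamma_5+\frac{c_3}2\tr{u_\mu u^\mu}-\frac{c_4}4\gamma^\mu\gamma^\nu[u_\mu,u_\nu]+c_5\tilde\chi_++c_9^i\,u_\mu u_i^\mu\Big\}\Psi .
\end{equation}
An axial charge $\A$ is the response of a nucleon at rest, $p=mv$, to a constant spatial field $b_\mu$. One sets $a_\mu=b_\mu\tau_3/2$ for the isovector charge and $u_{\mu,i}=b_\mu$ for an isoscalar one. The omitted terms of dimension two contribute only to the masses, or involve $v\cdot b$ or a field strength, both of which vanish.

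Let the intermediate nucleon have mass $m+\Delta$, and let the pion have mass $M$. Closing the $k_0$ contour on the pion pole $k_0=\omega=(\vec k^2+M^2)^{1/2}$ leaves $\int_k\equiv\int d^3k/[(2\pi)^32\omega]$. In dimensional regularization $\int_k\omega=0$, and
\begin{equation}\label{eq:int}
\int_k1\simeq I_\pi,\quad \int_k\frac1\omega=-\frac M{8\pi},\quad\int_k\frac1{\omega^2}\simeq-\frac{2I_\pi}{M^2},\quad\int_k\frac1{\omega^3}=\frac1{16\pi M},\quad\int_k\frac{M^2}{\omega^4}\simeq0 .
\end{equation}
Define $E=\omega+\Delta$, $\rho=M^2+\omega\Delta$, and $m_+=2m+\Delta$. The vertex for pion emission is $g\slashed k\gamma_5\tau^a/(2F_p)$, and the external spinor $\psi$, with $\bar\psi\psi=1$, satisfies
\begin{equation}
\frac1{\slashed p-\slashed k-m-\Delta}\,\slashed k\gamma_5\psi=-\frac{\psi_k}{m_+E-\rho},\qquad \psi_k=(m_+\omega-\rho+m_+\slashed k)\gamma_5\psi .
\end{equation}
With $\B=\bar\psi\slashed b\gamma_5\psi$, the averages over the direction of $\vec k$ are
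\begin{align}\label{eq:avg}
\bar\psi_k\slashed v\psi_k&\to\rho^2+m_+^2\vec k^2, & \bar\psi_k\slashed b\gamma_5\psi_k&\to(\rho^2-\tfrac13m_+^2\vec k^2)\B, & \psi_k&\to-\rho\gamma_5\psi,\nonumber\\
(k\cdot b)\bar\psi\psi_k&\to-\tfrac13m_+\vec k^2\B, & \bar\psi[\slashed b,\slashed k]\psi_k&\to-\tfrac43m_+\vec k^2\B .
\end{align}
The first two give the wave function renormalization and the triangle graph. In a further pair of graphs, the source sits at one end of the pion line. Its vertex is $iV_a$, with
\begin{equation}
V_a=\frac i{4F_p}\big(\slashed b-c_4[\slashed b,\slashed k]\big)[\tau_3,\tau^a]+\frac{2ic_3}{F_p}\,k\cdot b\,\delta_{a3}
\qquad\text{or}\qquad V_a=\frac{ic_9^i}{F_p}\,k\cdot b\,\tau^a
\end{equation}
for the isovector or isoscalar source. This pair adds $-(2ig/F_p)\int_k\bar\psi V_a\tau^a\psi_k/(m_+E)$ to $\A\B$. Finally, $u_\mu$ contains $-b_\mu(\vec\pi^2\tau_3-\pi_3\,\vec\tau\cdot\vec\pi)/(2F_p^2)$, which gives a tadpole.

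By Eqs.~\eqref{eq:int} and \eqref{eq:avg}, only two functions occur:
\begin{align}
K(\Delta)&=\int_k\frac{\vec k^2}{E^2}\Big(1+\frac\rho{mE}\Big)\simeq3I_\pi-\frac{3M^3}{16\pi m}+\Big(\frac{3M}{8\pi}+\frac{9I_\pi}m\Big)\Delta-\frac{6I_\pi}{M^2}\Delta^2+\dots,\\
H(\Delta)&=\int_k\frac{\vec k^2}E=-\int_k\frac\rho E\simeq\frac{M^3}{8\pi}-3I_\pi\Delta+\dots
\end{align}
Let $N'$ be the isospin partner of $N$, and $\Delta=m_{N'}-m_N$. The loop correction to a tree-level charge $\A_N$ is then
\begin{align}\label{eq:loop}
\begin{split}
\delta\A_N\simeq{}&-\frac{g^2}{4F_p^2}\Big[\tfrac43\A_NK(0)+2\big(\A_N+\tfrac13\A_{N'}\big)K(\Delta)\Big]\\
&+\frac g{F_p^2}\begin{cases}\tau_3\big[(\frac1m+\frac83c_4)H(\Delta)-\frac43c_3H(0)-I_\pi\big]&\text{(isovector)},\\[1mm]
-\frac23c_9^i\big[H(0)+2H(\Delta)\big]&\text{(isoscalar)}.\end{cases}
\end{split}
\end{align}
The terms with argument zero come from the $\pi^0$. At leading order, the first line multiplies an isovector vertex by $1-2g^2L$ and an isoscalar vertex by $1-3g^2L$. As a check, $\Delta=0$ gives
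\begin{equation}
\frac{\delta g_A}{g}\simeq-(1+2g^2)L+\frac{M^3}{24\pi F_p^2}\Big(\frac{3+3g^2}m-4c_3+8c_4\Big),
\end{equation}
which is the known $\Op4$ result \cite{KM}.

\subsection{The two-flavor case}

Set $\xi=(1-z)/(1+z)$ and $c_{u-d}=\frac12(X_u-X_d-\xi)$. The isoscalar couplings are $C_{u+d}=\frac12(X_u+X_d-1)$ and $C_q=X_q$ for $q=s,c,b,t$, and a sum over $i$ is implied. Let $g_A$, $g_0^i$, $M_\pi$, $F_\pi$, and $m_N$ be the \emph{exact} values in QCD with $m_u=m_d=\hat m$, as computed on the lattice. Let $\delta$ be the strong part of $m_n-m_p$, and $\bar d=d_{18}+2d_{19}$. The result is
\begin{equation}\label{eq:main}
g_{aNN}=c_{u-d}\big(g_A\tau_3+\delta\A_3\big)+C_i\big(g_0^i+\delta\A^i\big)+r_N+\Op6,
\end{equation}
with
\begin{align}
\delta\A_3={}&-4\xi M_\pi^2\Big\{d_{17}\big[1-(2+5g_A^2)L\big]+g_A^2\bar dL\Big\}-\frac{g_A^3M_\pi\delta}{8\pi F_\pi^2}-g_A\delta\Big[\frac{3+3g_A^2}{m_N}+8c_4\Big]L\nonumber\\
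&+2g_A^3\Big[\frac{\delta^2}{M_\pi^2}+\frac{\xi^2\ell_7M_\pi^2}{F_\pi^2}\Big]L\,\tau_3+M_\pi^4\big(\xi e_1+\xi^2e_2\tau_3\big),\label{eq:A3}\\
\delta\A^i={}&-2\xi M_\pi^2\Big\{d_{17}^i\big[1-(1+2g_A^2)L\big]-2g_Ag_0^i(2d_{17}-\bar d)L\Big\}\tau_3\nonumber\\
&-\frac{g_A^2g_0^iM_\pi\delta}{4\pi F_\pi^2}\tau_3-g_A\delta\Big[\frac{6g_Ag_0^i}{m_N}-4c_9^i\Big]L\,\tau_3\nonumber\\
&+2g_A^2g_0^i\Big[\frac{2\delta^2}{M_\pi^2}+\frac{\xi^2\ell_7M_\pi^2}{F_\pi^2}\Big]L+M_\pi^4\big(\xi e_3^i\tau_3+\xi^2e_4^i\big),\label{eq:Ai}\\
r_N={}&(1-\xi^2)M_\pi^2\Big\{\bar d\big[1-(2+3g_A^2)L\big]+\frac{\xi\ell_7g_A}{F_\pi^2}(1-5L)\tau_3\nonumber\\
&\hspace{2.6cm}+M_\pi^2\big[e_5+\xi^2e_6+\xi(e_7+\xi^2e_8)\tau_3\big]\Big\}.\label{eq:rN}
\end{align}
The LECs $d_j$ and $\ell_7$ are those of Refs.~\cite{FMS,GL2}. The constant $d_{17}^i$ multiplies $\bar N(S\cdot u_i)\tilde\chi_+N$, where $S_\mu$ is the spin operator; this $\Op3$ operator is not listed in Ref.~\cite{Vonk}. The $e_j$ are mass-independent combinations of LECs, whose scale dependence cancels that of $L$.

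To derive this, write $\chi=M^2+\chi'$ with $M^2=2B_0\hat m$ and $\chi'=-\xi M^2\tau_3-i\phi$. The graphs without $\chi'$ sum to $c_{u-d}g_A\tau_3+C_ig_0^i$ at all orders, by the definition of these charges. The decisive point is that $\chi'$ drops out of the leading pion Lagrangian, since $\tr{\chi_+}=4M^2U_0$, and does not occur in the leading nucleon Lagrangian. Every graph with $\chi'$ therefore has $\sum n_V\ge1$, and \emph{two-loop graphs with $\chi'$ begin only at $\Op6$}.

Vertices with $n_V\ge3$ appear only in tree graphs. On shell, tree graphs give integer powers of the quark masses, so they contribute nothing at $\Op4$. At $\Op5$ they define the $e_j$, and invariance under $(\xi,\tau_3)\to(-\xi,-\tau_3)$ fixes their form.

For the vertices with $n_V\le2$, inserting $\chi$ gives $\tr{\chi_-}=-4i\mathcal{P}$ and $\tilde\chi_+=-2\vec\tau\cdot\vec{\mathcal{R}}$, where
\begin{equation}
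\mathcal{P}=\phi U_0-\xi M^2U_3,\qquad \vec{\mathcal{R}}=\phi\vec U+\xi M^2\Big(\vec e_3-\frac{U_3\vec U}{1+U_0}\Big).
\end{equation}
The traceless part of $\chi_-$ is independent of $\chi'$. With $u_\mu=\vec\tau\cdot\vec u_\mu$, the vertices containing $\chi'$ are thus
\begin{equation}\label{eq:Lchi}
\ell_7\mathcal{P}^2+\bar N\Big\{-2c_5\,\vec\tau\cdot\vec{\mathcal{R}}+2\bar d\,S\cdot\partial\mathcal{P}-4d_{17}S^\mu\vec u_\mu\cdot\vec{\mathcal{R}}-2d_{17}^i(S\cdot u_i)\,\vec\tau\cdot\vec{\mathcal{R}}\Big\}N .
\end{equation}
The purely mesonic terms linear in $u_{\mu,i}$ are total derivatives for constant $b_\mu$. The $c_5$ term has $n_V=1$, and the others have $n_V=2$. Their one-loop graphs fall into four classes.

\emph{(i) Nucleon mass splitting.} At $\phi=0$, the $c_5$ term generates $\delta=-4c_5\xi M^2+\dots$, and its two-pion vertex only forms a tadpole that is part of $\delta$. The graphs with one or two mass insertions, including those with another $n_V=1$ vertex, are the $\Delta$-dependent terms of Eq.~\eqref{eq:loop} at $\Delta=\delta\tau_3$. They give all terms with $\delta$ in Eqs.~\eqref{eq:A3} and \eqref{eq:Ai}.

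\emph{(ii) Mass and coupling of the neutral pion.} Equation~\eqref{eq:Lchi} changes these to
\begin{equation}
M_{\pi^0}^2=M^2-2\ell_7\xi^2M^4/F_p^2,\qquad G_N=g\tau_3-2\xi M^2(2d_{17}-\bar d),
\end{equation}
and leaves those of the charged pions unchanged. By Eq.~\eqref{eq:loop}, the $\pi^0$ loop is $-G_N^2\A_NI_{\pi^0}/F_p^2$. It therefore changes by
\begin{equation}
\big[4g\xi M^2(2d_{17}-\bar d)\tau_3+2g^2\xi^2\ell_7M^2/F_p^2\big]\A_NL .
\end{equation}

\emph{(iii) Axial sources in Eq.~\eqref{eq:Lchi}.} To second order in the pion field, the $d_{17}$ vertex is $-4\xi M^2d_{17}(S\cdot b)U_0$. The tadpole replaces $U_0$ by $1-\frac32L$, and the first line of Eq.~\eqref{eq:loop} supplies $1-3g^2L$. For the $d_{17}^i$ vertex, the two factors are $1-\frac12L$ and $1-2g^2L$. Neither vertex has a term with a source and a single pion.

\emph{(iv) The pseudoscalar source.} The $c_5$ term contains a $\phi\pi NN$ vertex. By the third entry of Eq.~\eqref{eq:avg}, its loop is proportional to
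\begin{equation}
\phi\,\bar\psi(p')\gamma_5\psi(p)\int_k\frac{\rho}{m_+E}\sim\phi\,(S\cdot q)\frac{M^3}{m^2},
\end{equation}
which is of $\Op6$. The $d_{17}$ term contains $\phi\,\vec\pi\cdot\partial_\mu\vec\pi$, whose tadpole vanishes. The vertex $2\bar d\,S\cdot\partial(\phi U_0)$ is dressed like the $d_{17}$ vertex in (iii), and gives $2\chi_*\bar d\,[1-(\frac32+3g^2)L]$.

The last source is $-2\ell_7\xi M^2\phi\,U_0U_3$. At one loop, its three-pion part can only close a tadpole, so that $U_0U_3\to(1-\frac52L)U_3$. A source $-F_p^2M^2\alpha\,U_3$ is what the leading Lagrangian produces for $\chi=M^2(1-i\alpha\tau_3)$. A chiral rotation turns it into the axial field $b_\mu=\partial_\mu\alpha$, so its loop graphs are those of $g_A$. With $\alpha=2\ell_7\xi\phi/F_p^2$, the contribution to $r_N$ is $2\ell_7\xi\chi_*g_A(1-\frac52L)\tau_3/F_p^2$. Its tree-level part agrees with Ref.~\cite{SSSW}.

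Adding (i)--(iv) and inserting $2\chi_*=(1-\xi^2)M^2$, $M^2\simeq M_\pi^2(1-\frac12L)$, and $F_p\simeq F_\pi(1+L)$ yields Eqs.~\eqref{eq:A3}--\eqref{eq:rN}. In particular, the entire $\Op4$ correction is
\begin{equation}\label{eq:p4}
g_{aNN}^{(4)}=-\frac{g_A^2M_\pi\delta}{8\pi F_\pi^2}\big(c_{u-d}\,g_A+2C_ig_0^i\,\tau_3\big).
\end{equation}
With $\delta=2.3$~MeV \cite{Brantley} and the inputs listed below, this is $(0.5+1.0\,\tau_3)\times10^{-3}$ for the KSVZ axion. At $\lambda=770$~MeV one has $L=-0.047$, so the logarithms multiplying the $\Op3$ LECs are corrections of 20 to 50\% to those terms.

\subsection{The three-flavor case}

At leading order, the charge of a current with flavor matrix $T$ is
\begin{equation}\label{eq:LO}
\A(T)=D\tr{\bar B\{T,B\}}+F\tr{\bar B[T,B]}+c\tr T\tr{\bar BB},\qquad c=\tfrac13(D^1-2D),
\end{equation}
where $D^1$ is the singlet charge and $B$ is the usual octet matrix, with $B_{13}=p$ and $B_{11}=\Sigma^0/\sqrt2+\Lambda/\sqrt6$. I first calculate $r_{AB}$ and then the charges in Eq.~\eqref{eq:exact}, both at $\Op3$.

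The remainder is
\begin{equation}\label{eq:r3}
r_{AB}=r_0\,\delta_{AB}-\sum_q\delta Q_q\,\Delta q_{AB},\qquad \delta Q_q=\frac{2\chi_*}{F_\pi^2}\sum_{q'\neq q}(Q_q-Q_{q'})\,\Omega_{qq'},
\end{equation}
with sums over $u,d,s$. The $\Omega_{qq'}$ are symmetric and scale independent. Evaluated at $m_u=m_d$, they read
\begin{align}\label{eq:Om}
\begin{split}
\Omega_{ud}&=8(3L_7+L_8^r)-\frac14I'(M_K^2)-\frac{I_\eta-I_\pi}{6(M_\eta^2-M_\pi^2)},\\
\Omega_{us}=\Omega_{ds}&=8(3L_7+L_8^r)-\frac{2I_K+I_\eta-3I_\pi}{8(M_K^2-M_\pi^2)} .
\end{split}
\end{align}
The constant $r_0\propto\chi_*$ is the contact term of Ref.~\cite{VGM3}. It is common to all baryons because the source in $\chi_-$ is a multiple of the unit matrix.

The second term arises as follows. The leading meson Lagrangian now contains $\phi\tr{\Phi^3}/(12F_p)$, whose only one-loop graph is a tadpole attached to a meson pole. Together with $L_7\tr{\chi_-}^2$ and $L_8\tr{\chi U^\dagger\chi U^\dagger+\text{h.c.}}$ \cite{GL3}, it gives the mixing term
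\begin{equation}
-\frac\phi{F_p}\tr{\Phi W},\qquad W=16B_0(3L_7+L_8^r)\mathcal{M}-\frac14Y,\qquad Y=\sum_P\lambda_P^2I_P,
\end{equation}
where $P$ runs over eight Hermitian mass eigenstates. Set $\Phi=F_p\operatorname{diag}(\varphi_q)$, add the mass term $-\frac12F_p^2B_0\sum_qm_q\varphi_q^2$, and extremize under $\sum_q\varphi_q=0$. This gives
\begin{equation}
\varphi_q=-\frac{2a}{F_p^2f_a}\sum_{q'}Q_qQ_{q'}(W_q-W_{q'}).
\end{equation}
Since $u_\mu$ contains $-\partial_\mu\Phi/F_p$, the effect is a shift $\delta Q_q=f_a\varphi_q/a$. The identity $Q_qQ_{q'}(m_q-m_{q'})=m_*(Q_{q'}-Q_q)$ leads to Eq.~\eqref{eq:r3}, with $\Omega_{qq'}=(W_q-W_{q'})/[2B_0(m_q-m_{q'})]$. Equation~\eqref{eq:Om} then follows from
\begin{equation}
Y_s-Y_u=2I_K+I_\eta-3I_\pi,\qquad Y_u-Y_d=2(I_{K^+}-I_{K^0})+\frac{4\epsilon}{\sqrt3}(I_\pi-I_\eta),
\end{equation}
where $\epsilon=\frac{\sqrt3}4(m_d-m_u)/(m_s-\hat m)$ is the $\pi^0$--$\eta$ mixing angle.

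There is a nontrivial check. For $m_{u,d}\ll m_s$, agreement with Eq.~\eqref{eq:rN} requires $\ell_7=F_{(2)}^2/(8B_{(2)}m_s)-\Omega_{ud}-\frac12\Omega_{us}$, where the subscript marks SU(2) constants. These obey $B_0F_{(2)}^2/B_{(2)}=F_p^2-I_K+\frac16I_\eta+32M_K^2(L_4^r-L_6^r)$ \cite{GL3}. Hence
\begin{equation}
\ell_7=\frac{F_p^2+\frac53I_\eta}{8B_0m_s}+4(L_4^r-L_6^r-9L_7-3L_8^r)+\frac14I'(M_K^2),
\end{equation}
which is the one-loop matching relation of Gasser and Leutwyler \cite{GL3}.

In the axial charges, I neglect $m_d-m_u$ except for $\Sigma^0$--$\Lambda$ mixing, which is added at the end. The neglected terms are smaller than the SU(3) breaking by $(m_d-m_u)/(m_s-\hat m)\approx0.03$. Let $g^{\Sigma n}$ and $g^{\Xi\Sigma}$ be the axial couplings of $\Sigma^-\to n$ and $\Xi^0\to\Sigma^+$, with leading values $F-D$ and $F+D$. Let $a_0=\Delta u+\Delta d+\Delta s$. For any values of the counterterms, the $\Op3$ charges satisfy
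\begin{align}\label{eq:rel}
\begin{split}
(\Delta u-\Delta s)_n-(\Delta u-\Delta s)_{\Sigma^-}-2g^{\Sigma n}&=k_1,\\
(\Delta u-\Delta s)_{\Sigma^+}-(\Delta u-\Delta s)_{\Xi^0}-2g^{\Xi\Sigma}&=k_2,\\
2\Delta u_n+2\Delta u_{\Xi^0}-3\Delta u_\Lambda-\Delta u_{\Sigma^0}+2\sqrt3\,\Delta u_{\Sigma^0\Lambda}&=k_3,\\
2a_0^N+2a_0^\Xi-3a_0^\Lambda-a_0^\Sigma&=k_4,
\end{split}
\end{align}
where, with the scale independent $\kappa=(3I_\eta-4I_K+I_\pi)/(3F_\pi^2)$,
\begin{align}\label{eq:k}
\begin{split}
k_{1,2}&=\tfrac34\kappa\,(F\mp D)\big[1-(F\mp D)^2\big],\\
k_3&=\tfrac43\kappa D(6F^2-D^2)+\tfrac13k_4,\qquad k_4=4\kappa D^1(D^2-3F^2).
\end{split}
\end{align}

To see this, consider first any SU(3)-covariant contribution of at most first degree in $\mathcal{M}$. Under V-spin, $\mathcal{M}$ is a singlet plus the third component of a triplet. The pairs $(n,\Sigma^-)$ and $(\Sigma^+,\Xi^0)$ are doublets, so the singlet part drops out of the first two lines by the Wigner--Eckart theorem. The transition charges are real, and so these two combinations are even under $u\leftrightarrow s$. The triplet part of $\mathcal{M}$ is odd and drops out too.

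The last two lines concern currents that are U-spin singlets. At first order, their charges are equally spaced in the triplet $n$, $(\sqrt3\Lambda-\Sigma^0)/2$, $\Xi^0$, which is Okubo's argument \cite{Okubo}. Thus the leading terms, the counterterms, and the polynomial parts of the loops contribute to none of the $k_j$.

For the logarithms, subtract from $I(x)$ the linear function that agrees with it at $M_\pi^2$ and $M_K^2$. A linear function of the meson mass matrix is covariant and of first degree in $\mathcal{M}$, so the subtraction does not change the $k_j$. It removes the pion and kaon loops. Since $3M_\eta^2=4M_K^2-M_\pi^2$, it leaves the $\eta$ loop with $I_\eta$ replaced by $F_\pi^2\kappa$.

The $\eta$ couples diagonally, with strengths $h=\A(\lambda_8)$ given by
\begin{equation}
h_N=\frac{3F-D}{\sqrt3},\qquad h_\Sigma=-h_\Lambda=\frac{2D}{\sqrt3},\qquad h_\Xi=-\frac{3F+D}{\sqrt3}.
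\end{equation}
Its loop multiplies each leading order charge by $1-\kappa f_{AB}$, where
\begin{equation}
f_{AB}=\tfrac38(h_A^2+h_B^2)+\tfrac14h_Ah_B+\tfrac38t .
\end{equation}
The first two terms are the wave function and triangle graphs of Eq.~\eqref{eq:loop}, with $K(0)=3I_\eta$. The third is the tadpole $\frac18[\lambda_8,[\lambda_8,T]]$, with $t=1$ if the current changes strangeness and $t=0$ otherwise.

For the two doublets, $(h_A-h_B)^2=3(F\mp D)^2$, so $f_{AB}=\frac12(f_{AA}+f_{BB})+\frac38[1-(F\mp D)^2]$. This gives $k_{1,2}$. The values of $k_3$ and $k_4$ follow from $a_0=D^1$ and from the leading charges of Eq.~\eqref{eq:LO},
\begin{equation}
\Delta u_n=\Delta u_{\Xi^0}=c,\quad\Delta u_{\Sigma^0}=D+c,\quad\Delta u_\Lambda=\tfrac13D+c,\quad\Delta u_{\Sigma^0\Lambda}=D/\sqrt3 .
\end{equation}

The relations \eqref{eq:rel} determine the unknown hyperon charges. Let $\Delta q$ without a label refer to the proton, and let $g_A^\Sigma$ and $g_A^\Xi$ be the isovector charges of $\Sigma^+$ and $\Xi^0$. Let $g^{\Sigma\Lambda}=\sqrt2\,\Delta u_{\Sigma^0\Lambda}$ be the coupling of $\Sigma^-\to\Lambda$. Finally, let $\sigma_\Sigma=\Delta d_{\Sigma^+}$ and $\sigma_\Xi=\Delta d_{\Xi^0}$, which are pure sea-quark polarizations. Then $\Delta u_{\Sigma^+}=g_A^\Sigma+\sigma_\Sigma$, $\Delta u_{\Xi^0}=g_A^\Xi+\sigma_\Xi$, and
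\begin{align}\label{eq:sol}
\begin{split}
\Delta s_\Sigma&=2g^{\Sigma n}-\Delta d+\Delta s+\sigma_\Sigma+k_1,\\
\Delta s_\Xi&=2g^{\Xi\Sigma}+2g^{\Sigma n}-g_A^\Sigma+g_A^\Xi-\Delta d+\Delta s+\sigma_\Xi+k_1+k_2,\\
3\Delta u_\Lambda&=2\Delta d+2g_A^\Xi-\tfrac12g_A^\Sigma+\sqrt6\,g^{\Sigma\Lambda}+2\sigma_\Xi-\sigma_\Sigma-k_3,\\
3\Delta s_\Lambda&=2\Delta u-3\Delta d+3\Delta s-2g_A^\Sigma+4g^{\Xi\Sigma}+2g^{\Sigma n}-2\sqrt6\,g^{\Sigma\Lambda}\\
&\quad+2\sigma_\Xi-\sigma_\Sigma+k_1+2k_2+2k_3-k_4 .
\end{split}
\end{align}
Isospin gives the rest. The $\sigma$'s shift all three flavors equally, so they enter $g_{aAB}$ only through the factor $X_u+X_d+X_s-1$. Mixing adds $\pm2\epsilon g_{a\Sigma^0\Lambda}$ to the $\Sigma^0$ and $\Lambda$ couplings, respectively, and $\epsilon(g_{a\Lambda\Lambda}-g_{a\Sigma^0\Sigma^0})$ to the transition.

For a direct comparison, I keep the proton inputs and mass ratios of Ref.~\cite{Vonk}, which refer to the scale 2~GeV, and I likewise neglect heavy quarks. The isovector hyperon charges are from Ref.~\cite{RQCD} and agree with Ref.~\cite{Lin}. The coupling $g^{\Sigma\Lambda}$ is the experimental value quoted in Ref.~\cite{SW}. The other two decay couplings are the measured ratios $g_1/f_1=-0.340(17)$ and $1.22(5)$ \cite{PDG}, times the lattice vector couplings $0.957(6)$ and $0.976(4)$ \cite{Sasaki}. Altogether,
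\begin{align}
\Delta u&=0.847(50), & \Delta d&=-0.407(34), & \Delta s&=-0.035(13),\nonumber\\
g_A^\Sigma&=0.875(39), & g_A^\Xi&=-0.267(13), & g^{\Sigma\Lambda}&=0.602(14),\nonumber\\
g^{\Sigma n}&=-0.325(16), & g^{\Xi\Sigma}&=1.190(49), & 3L_7+L_8^r&=-0.4(6)\times10^{-3},
\end{align}
with $z=0.485(19)$ and $w=0.025(1)$. The last entry is the $\Op4$ fit of Ref.~\cite{BE} at $\lambda=770$~MeV. In the loops I use $M_\pi=135$~MeV, $M_K=495$~MeV, $F_\pi=92.1$~MeV, and the tree-level values $D=0.813$, $F=0.441$, $D^1=0.405$. This gives $\epsilon=0.012$, $\kappa=0.053$, and
\begin{equation}
k_{1,2,3,4}=(-0.013,\,-0.028,\,0.031,\,0.007),\qquad \delta Q_{u,d,s}=(-0.004,\,0.001,\,0.003).
\end{equation}

The following are estimates rather than derived values. I take $\sigma_\Sigma=\sigma_\Xi=-0.05$ with independent errors of $0.03$. Both equal $\Delta s$ in the SU(3) limit, and this range covers $\Delta s$ as well as the disconnected light-quark contribution in the proton, about $-0.07$ \cite{Liang}. I take $r_0=0\pm0.016$, corresponding to $2\chi_*\times1~\text{GeV}^{-2}$. For higher orders, I assign $\pm0.03$ to each $k_j$, the size of the largest loop term. I allow $\pm0.005$ for the neglected isospin breaking. Adding all errors in quadrature gives Table~\ref{tab}.

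\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l rrrr r}
\hline
 & KSVZ & $X_u$ & $X_d$ & $X_s$ & DFSZ\\
\hline
$pp$ & $-0.426(41)$ & $0.847(50)$ & $-0.407(34)$ & $-0.035(13)$ & $-0.573(39)+0.430(21)\sin^2\beta$\\
$nn$ & $-0.004(34)$ & $-0.407(34)$ & $0.847(50)$ & $-0.035(13)$ & $0.266(30)-0.406(21)\sin^2\beta$\\
$\Sigma^+\Sigma^+$ & $-0.520(45)$ & $0.825(49)$ & $-0.050(30)$ & $-0.341(65)$ & $-0.651(39)+0.405(25)\sin^2\beta$\\
$\Sigma^0\Sigma^0$ & $-0.377(40)$ & $0.398(36)$ & $0.377(36)$ & $-0.341(65)$ & $-0.365(30)+0.121(22)\sin^2\beta$\\
$\Sigma^-\Sigma^-$ & $-0.226(37)$ & $-0.050(30)$ & $0.825(49)$ & $-0.341(65)$ & $-0.065(28)-0.178(25)\sin^2\beta$\\
$\Xi^0\Xi^0$ & $0.208(37)$ & $-0.317(33)$ & $-0.050(30)$ & $0.87(13)$ & $0.481(45)-0.378(42)\sin^2\beta$\\
$\Xi^-\Xi^-$ & $0.118(36)$ & $-0.050(30)$ & $-0.317(33)$ & $0.87(13)$ & $0.302(45)-0.200(43)\sin^2\beta$\\
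$\Lambda\Lambda$ & $0.117(40)$ & $-0.141(37)$ & $-0.120(37)$ & $0.72(10)$ & $0.317(46)-0.246(33)\sin^2\beta$\\
$\Sigma^0\Lambda$ & $-0.137(10)$ & $0.419(10)$ & $-0.432(10)$ & $0.013(1)$ & $-0.277(12)+0.280(7)\sin^2\beta$\\
\hline
\end{tabular}
\caption{The couplings $g_{aAB}$ at $\Op3$. In a general model, $g_{aAB}$ is the KSVZ value plus the next three columns multiplied by $X_u$, $X_d$, and $X_s$. The errors are correlated. Unlike the leading order errors of Ref.~\cite{Vonk}, they include SU(3) breaking.}
\label{tab}
\end{table}

\section{Conclusion}

These results have several consequences. First, the on-shell axion--nucleon coupling is now known through two-loop order. Beyond the isospin-symmetric charges, the complete $\Op4$ correction is fixed by the neutron--proton mass difference and is of size $10^{-3}$. For nucleophobic axions \cite{phobic} with $c_{u-d}=C_i=0$, it vanishes. The whole coupling is then $r_N$, and Eq.~\eqref{eq:rN} gives its first loop correction.

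Second, the hyperon couplings no longer depend on freely varied SU(3)-breaking counterterms. Compared with the leading order values of Ref.~\cite{Vonk}, the KSVZ coupling of the $\Xi^0$ drops from $0.267$ to $0.208(37)$. The $\Sigma^0\Lambda$ coupling changes from $-0.153$ to $-0.137(10)$, which lowers the rate of $\Sigma^0\to\Lambda a$ by about 20\%. The KSVZ coupling of the $\Lambda$ remains about three standard deviations from zero, while that of the neutron is compatible with zero.

Not every constant has been determined. In SU(2), $d_{17}$, $d_{17}^i$, $\bar d$, $c_9^i$, and the $e_j$ remain free, and electromagnetic corrections can be as large as the new terms. In SU(3), Table~\ref{tab} relies on the stated estimates of $\sigma_\Sigma$, $\sigma_\Xi$, and $r_0$. These three correspond to two disconnected axial charges and the singlet pseudoscalar charge of the nucleon. A lattice calculation of them could be inserted directly into Eqs.~\eqref{eq:exact} and \eqref{eq:sol}.

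\end{document}
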